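\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Linear and uniformly continuous images of $C_p({[0,1]})$]
{On linear and uniformly continuous images of $C_p([0,1])$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54C35, 54F45, 46E10}
\keywords{Function spaces; pointwise topology; linear surjections; uniformly
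continuous surjections; strongly countable-dimensional spaces}

\begin{abstract}
We show that $C_p(X)$ is a uniformly continuous image of $C_p([0,1])$ if and
only if it is a continuous linear image of $C_p([0,1])$, if and only if it is
an open continuous linear image of $C_p([0,1])$, and that this happens
precisely when $X$ is a strongly countable-dimensional metrizable compactum.
This solves a problem of Levin. We also show that arbitrary uniformly
continuous surjections between $C_p$-spaces preserve zero-dimensionality and
strong countable-dimensionality of compact spaces, which answers a question of
G\'orak, Krupski and Marciszewski. For zero-dimensionality it is enough that
the underlying space of the domain be pseudocompact, and this condition is also
necessary.
\end{abstract}
\maketitle

\section{Introduction}

All spaces in this paper are Tychonoff, and $C_p(X)$ stands for the space of
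continuous real functions on $X$ with the topology of pointwise convergence.

A space $Y$ is \emph{$\ell$-dominated} by $X$ if there is a continuous linear
map of $C_p(X)$ onto $C_p(Y)$. It is \emph{$u$-dominated} by $X$ if there is
such a map which is merely uniformly continuous, with respect to the natural
uniformities of these topological vector spaces. Our aim is to identify the
spaces dominated, in either sense, by the interval $\I=[0,1]$. We do this in two
independent steps:
\begin{enumerate}[1.]
\item We construct an open continuous linear map of $C_p(\I)$ onto $C_p(X)$ for
every strongly countable-dimensional\footnote{That is, a union of countably
many closed subspaces of finite covering dimension.} metrizable compactum $X$.
\item We prove that a compact space $u$-dominated by a strongly
countable-dimensional (zero-dimensional) compact space is itself strongly
countable-dimensional (zero-dimensional).
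\end{enumerate}
Let us describe what was known before.

Leiderman, Morris and Pestov \cite{LMP} deduced from Kolmogorov's superposition
theorem that $\I$ $\ell$-dominates every finite-dimensional metrizable
compactum. Levin \cite{Le} showed that in this case the surjection can be made
open. Conversely, a space $\ell$-dominated by $\I$ is a strongly
countable-dimensional metrizable compactum, see \cite{LMP,GF}. Levin
\cite[Problem 4.4]{Le} asked for a characterization of the compacta $X$ such
that $C_p(X)$ is an open continuous linear image of $C_p(\I)$, and noted that
the problem is unsolved also without the word ``open''. Gartside and Feng
\cite{GF} obtained linear surjections for compacta of finite $fd$-height, an
ordinal rank which is countable exactly for the strongly countable-dimensional
ones. G\'orak, Krupski and Marciszewski \cite[Theorem 5.1]{GKM} reached all
countable heights at the price of linearity: their surjections are only
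uniformly continuous. We obtain maps which satisfy the same norm estimates as
theirs and are, in addition, linear, positive and open (Theorem~\ref{main}).

The converse part of \cite[Theorem 5.1]{GKM} concerns only \emph{$c$-good}
surjections, those for which every $g$ has a preimage of norm at most $c\|g\|$.
Question 4.1 of \cite{GKM} asks whether strong countable-dimensionality and
zero-dimensionality of metrizable compacta are preserved without this
hypothesis. Eysen and Valov \cite{EV} extended the zero-dimensional $c$-good
case to all Tychonoff spaces. Eysen, Leiderman and Valov \cite{ELV} treated
metrizable spaces and \emph{inversely bounded} surjections, for which norm
bounded sequences have norm bounded sequences of preimages; they restate the
question as an open problem. For linear maps see \cite{LLP,KL,EV,LV}. We answer
the question affirmatively, without assuming metrizability
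(Theorem~\ref{preservation}). We also show that the zero-dimensional statement
holds exactly for pseudocompact spaces (Corollary~\ref{dichotomy}).

Section 2 collects definitions and standard facts. In Section 3 we study
supports of uniformly continuous maps at a fixed small accuracy, and in
Section 4 we apply them to dimension. Section 5 contains the construction of
the linear surjections and the characterization of the spaces dominated by
$\I$.

\section{Definitions and auxiliary facts}

We write $\N=\{1,2,\dots\}$. The spaces on which function spaces are considered
are nonempty. For compact $X$, the Banach space of continuous real functions on
$X$ with the supremum norm is denoted by $C(X)$, and its closed unit ball by
$B_X$. For $A\subseteq X$, let $C(X,A)$ be the subspace of functions vanishing
on $A$.

\begin{definition}[\cite{GF,GKM}]
Let $X,Y$ be compact and $c>0$. A map $\varphi:C(X)\to C(Y)$ is
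\emph{$c$-good} if every $g\in C(Y)$ equals $\varphi(f)$ for some $f$ with
$\|f\|\le c\|g\|$. One writes $C_p(Y)\prec C_p(X)$ if for every $\eps>0$ there
is a uniformly continuous $(1+\eps)$-good map $\varphi:C_p(X)\to C_p(Y)$ such
that $\|\varphi(f)\|\le\|f\|$ for all $f$.
\end{definition}

The following result goes back to Uspenskii \cite{U}. For this formulation see
\cite[Section 3]{GKM}.

\begin{fact}\label{usp}
Let $Y$ be $u$-dominated by $X$. If $X$ is pseudocompact, then so is $Y$. If
$X$ is compact and metrizable, then so is $Y$.
\end{fact}

By $\dim$ we mean the covering dimension, defined by means of finite cozero
covers, so that $\dim X=\dim\beta X$. Zero-dimensional means $\dim X=0$. We use
the following classical theorems, see \cite[Chapter 3]{En}.

\begin{fact}\label{dimfacts}
Let $K,L$ be nonempty compact spaces and let $d\ge0$ be an integer.
\begin{enumerate}[(a)]
\item $\dim(K\times L)\le\dim K+\dim L$.
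\item If $K$ is a countable union of closed sets of dimension at most $d$, then
$\dim K\le d$.
\item If there is a continuous finite-to-one map $K\to L$, then
$\dim K\le\dim L$.
\item $\dim K\le d$ if and only if every continuous map from a closed subset of
$K$ to the sphere $\mathbb S^d$ extends continuously over $K$.
\end{enumerate}
\end{fact}

The next two facts are also standard. We recall their proofs.

\begin{fact}\label{local}
Let $K$ be compact and $d\ge0$. Suppose that every nonempty closed
$C\subseteq K$ contains a closed set $D$ with $\dim D\le d$ and with nonempty
interior in $C$. Then $\dim K\le d$.
\end{fact}

\begin{proof}
Otherwise some continuous $f:A\to\mathbb S^d$, with $A$ closed, does not extend
over $K$. A map from a closed set to a sphere extends over a neighborhood of
that set. So, by compactness and Zorn's lemma, there is a minimal closed set
$C$ such that $f$ does not extend over $A\cup C$. Clearly $C\ne\emptyset$. Take
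$D$ as in the assumption and let $U$ be its interior in $C$. By minimality $f$
extends over $A\cup(C\setminus U)$. By Fact~\ref{dimfacts}(d), applied to $D$,
it extends further over $A\cup(C\setminus U)\cup D=A\cup C$, a contradiction.
\end{proof}

\begin{fact}\label{affine}
If $K$ is compact and $\dim K\le n$, then every continuous $h:K\to\R^N$ is a
uniform limit of continuous maps, each with range in a finite union of affine
subspaces of dimension at most $n$.
\end{fact}

\begin{proof}
Cover $K$ by finitely many nonempty open sets $V_i$ on which $h$ has small
oscillation, so that no point lies in more than $n+1$ of them. Pick
$x_i\in V_i$ and a subordinate partition of unity $(p_i)$. Then
$\sum_ip_i(\cdot)h(x_i)$ is the required approximation.
\end{proof}

\section{Approximate supports}

Gul'ko \cite{Gu} attached to a uniformly continuous map $\varphi$ and a point
$y$ a finite set which determines $\varphi(f)(y)$ up to a bounded error. This
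support is the main tool of \cite{GKM,EV,ELV}. We need instead an error that is
small and fixed in advance, as in the work of Marciszewski \cite{Ma} and Okunev
\cite{Ok} on homeomorphisms of function spaces. Such supports need not be
unique, and the main point of this section is that they can still be selected
continuously on sufficiently large sets. Lemma~\ref{basic} is a routine variant
of Gul'ko's observations.

Throughout the section $X$ and $Y$ are compact and $\varphi:C(X)\to C(Y)$ is a
map.

\begin{definition}
Let $\eps,\delta>0$. A finite, possibly empty, set $F\subseteq X$ is an
\emph{$(\eps,\delta)$-support} of $y\in Y$ if
\[
|\varphi(f)(y)-\varphi(g)(y)|\le\eps\quad\text{whenever}\quad
|f(x)-g(x)|<\delta\ \text{ for all }x\in F.
\]
For a closed set $K\subseteq X$ and $k\ge0$, let $Y(\eps,\delta,k,K)$ be the
set of points of $Y$ having an $(\eps,\delta)$-support $F\subseteq K$ with
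$|F|\le k$. We put $Y(\eps,\delta,-1,K)=\emptyset$.
\end{definition}

Note that $\varphi:C_p(X)\to C_p(Y)$ is uniformly continuous if and only if,
for each $\eps>0$, we have $Y=\bigcup_{n\in\N}Y(\eps,1/n,n,X)$.

\begin{lemma}\label{basic}
\begin{enumerate}[(a)]
\item For closed $K\subseteq X$, the set $S(\eps,\delta,k,K)$ of all
$(y,x)\in Y\times K^k$ such that $\{x_1,\dots,x_k\}$ is an
$(\eps,\delta)$-support of $y$ is compact. The set $Y(\eps,\delta,k,K)$ is
closed.
\item If $F$ is an $(\eps,\delta)$-support and $G$ is an
$(\eta,\delta')$-support of $y$, then $F\cap G$ is an
$(\eps+\eta,\delta)$-support of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For fixed $f,g$, the inequalities $|f(x_i)-g(x_i)|<\delta$ for $i\le k$ and
$|\varphi(f)(y)-\varphi(g)(y)|>\eps$ define an open subset of $Y\times K^k$.
The set $S(\eps,\delta,k,K)$ is the complement of the union of these open sets.
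The set $Y(\eps,\delta,k,K)$ is the union of the projections of the sets
$S(\eps,\delta,j,K)$, $0\le j\le k$.

(b) Let $|f-g|<\delta$ on $F\cap G$. Choose $h\in C(X)$ equal to $g$ on $G$ and
to $f$ on $F\setminus G$. Then $|\varphi(f)(y)-\varphi(h)(y)|\le\eps$ and
$|\varphi(h)(y)-\varphi(g)(y)|\le\eta$.
\end{proof}

\begin{lemma}\label{selection}
Suppose that $\varphi:C_p(X)\to C_p(Y)$ is uniformly continuous. Let $C$ be a
nonempty closed subset of $Y(\eps,\delta,k,K)$. Then there are a closed set
$D\subseteq C$ with nonempty interior in $C$, an integer $0\le q\le k$, and a
continuous map $s:D\to K^q$ such that $\{s_1(y),\dots,s_q(y)\}$ is a
$(2\eps,\delta)$-support of $y$ for every $y\in D$.
\end{lemma}

\begin{proof}
In this proof, open sets and interiors are relative to $C$. Let $q\ge0$ be the
least integer such that, for some $\eps'\in(0,2\eps)$, the set
$C\cap Y(\eps',\delta,q,K)$ has nonempty interior. Then $q\le k$. Fix such an
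$\eps'$, call this interior $U_0$, and choose $\eta>0$ with $\eps'+\eta<2\eps$.
By the minimality of $q$, the open set
\[
U_1=U_0\setminus Y(\eps'+\eta,\delta,q-1,K)
\]
is nonempty. It has the following property.
\begin{itemize}
\item[$(*)$] Let $y\in U_1$ and let $F\subseteq K$ be an
$(\eps',\delta)$-support of $y$ with $|F|\le q$. Then $F$ is contained in every
$(\eta,\delta')$-support $G$ of $y$, for every $\delta'>0$.
\end{itemize}
Indeed, otherwise $|F\cap G|\le q-1$, and Lemma~\ref{basic}(b) would give
$y\in Y(\eps'+\eta,\delta,q-1,K)$.

The closed sets $Y(\eta,1/n,n,X)$ cover the locally compact space $U_1$. By the
Baire category theorem there is $\delta'>0$ such that
$U_1\cap Y(\eta,\delta',r,X)$ has nonempty interior for some $r$. Take the
least such $r$ and remove $Y(\eta,\delta',r-1,X)$ from this interior. We obtain
a nonempty open set $U_2\subseteq U_1$, each point of which has an
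$(\eta,\delta')$-support with $r$ elements and none with fewer.

Choose a closed set $E\subseteq U_2$ with nonempty interior, and put
\[
R=S(\eps',\delta,q,K)\cap(E\times K^q).
\]
This set is compact and the projection $p:R\to E$ is onto.

We claim that $p$ is locally injective. If not, there are nets
$(y_\alpha,x^\alpha)$ and $(y_\alpha,z^\alpha)$ in $R$, converging to the same
point $(y,x)\in R$, with $x^\alpha\ne z^\alpha$. Passing to a subnet, we may
assume that $x^\alpha_i\ne z^\alpha_i$ for one fixed $i$. Let $G_\alpha$ be an
$r$-element $(\eta,\delta')$-support of $y_\alpha$. By $(*)$ it contains both
$x^\alpha_i$ and $z^\alpha_i$. List $G_\alpha$ as an $r$-tuple beginning with
these two points, and pass to a subnet along which these tuples converge in
$X^r$. The first two coordinates of the limit are both equal to $x_i$. By
Lemma~\ref{basic}(a), the point $y\in U_2$ has an $(\eta,\delta')$-support with
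at most $r-1$ elements. This contradiction proves the claim.

Consequently $R$ is a finite union of compact sets on each of which $p$ is
injective. Their images cover $E$, so one of these sets, say $R_0$, has an
image $D$ with nonempty interior. Then $R_0$ is the graph of a continuous map
$s:D\to K^q$. Since $\eps'<2\eps$, this map is as required.
\end{proof}

The next lemma replaces the assumption that $\varphi$ is $c$-good, cf.\ the
proof of \cite[Theorem 4.2]{GKM}.

\begin{lemma}\label{fibers}
If $\varphi$ is surjective, then there is $\eps>0$ such that, for every
$\delta>0$, each finite set $F\subseteq X$ is a $(2\eps,\delta)$-support of
only finitely many points of $Y$.
\end{lemma}

\begin{proof}
We have $C(Y)=\bigcup_n\varphi(nB_X)$. By the Baire category theorem there are
$n\in\N$, $g\in C(Y)$ and $\eps>0$ such that the norm closure of
$\varphi(nB_X)$ contains $g+5\eps B_Y$.

Let $F$ be a $(2\eps,\delta)$-support of distinct points $y_1,\dots,y_N$.
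Choose $h_i\in5\eps B_Y$ with $h_i(y_i)=5\eps$ and $h_i(y_j)=0$ for $j\ne i$.
Then choose $f_i\in nB_X$ with $\|\varphi(f_i)-g-h_i\|<\eps$. For $i\ne j$ we
get $|\varphi(f_i)(y_i)-\varphi(f_j)(y_i)|>3\eps$, so $|f_i-f_j|\ge\delta$ at
some point of $F$. Thus the restrictions of $f_1,\dots,f_N$ to $F$ form a
$\delta$-separated family in the cube $[-n,n]^F$, and
$N\le(1+2n/\delta)^{|F|}$.
\end{proof}

\section{Dimension of $u$-dominated spaces}

The first of our two main results is the following. Recall that a space is
\emph{scattered} if each of its nonempty subspaces has an isolated point.

\begin{theorem}\label{preservation}
Let $X$ be pseudocompact and let $Y$ be $u$-dominated by $X$.
\begin{enumerate}[(a)]
\item If $\dim X=0$, then $\dim Y=0$.
\item If $\beta X$ is strongly countable-dimensional, then so is $\beta Y$.
\item If $\beta X$ is scattered, then so is $\beta Y$.
\end{enumerate}
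\end{theorem}

Together with Fact~\ref{usp}, this answers both parts of
\cite[Question 4.1]{GKM}. We derive the theorem from a structural statement.

\begin{proposition}\label{structure}
Let $X,Y$ be compact, with $Y$ $u$-dominated by $X$. Let
$K_1\subseteq K_2\subseteq\cdots$ be nonempty closed sets covering $X$. Then
$Y$ is a union of closed sets $Y_n$, $n\in\N$, with the following property.
Every nonempty closed $C\subseteq Y_n$ contains a closed set $D$ which has
nonempty interior in $C$ and admits a continuous finite-to-one map into
$(K_n)^n$. In particular, $\dim Y_n\le n\dim K_n$.
\end{proposition}

\begin{proof}
Fix a uniformly continuous surjection $\varphi:C_p(X)\to C_p(Y)$, and take
$\eps$ from Lemma~\ref{fibers}. The closed sets $Y_n=Y(\eps,1/n,n,K_n)$ cover
$Y$. Given $C\subseteq Y_n$, Lemma~\ref{selection} provides $D$ and
$s:D\to(K_n)^q$ with $q\le n$. All points of a fiber of $s$ have a common
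$(2\eps,1/n)$-support, so the fibers are finite. As $(K_n)^q$ embeds in
$(K_n)^n$, the first assertion follows. The estimate of $\dim Y_n$ follows from
Facts~\ref{dimfacts}(a),(c) and~\ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{preservation}]
Let $\varphi:C_p(X)\to C_p(Y)$ be a uniformly continuous surjection. By
Fact~\ref{usp}, $Y$ is pseudocompact. Hence $\varphi$ may be regarded as a map
of $C(\beta X)$ onto $C(\beta Y)$. For $\eps>0$, the sets
$(\beta Y)(\eps,1/n,n,\beta X)$, $n\in\N$, are closed by Lemma~\ref{basic}(a)
and cover $Y$. Since $Y$ is pseudocompact, it meets every nonempty $G_\delta$
subset of $\beta Y$, so these sets cover $\beta Y$. This means that
$\varphi:C_p(\beta X)\to C_p(\beta Y)$ is uniformly continuous. We may
therefore assume that $X$ and $Y$ are compact.

For (a), apply Proposition~\ref{structure} with $K_n=X$, and use
Fact~\ref{dimfacts}(b). For (b), apply it with all $K_n$ finite-dimensional.

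For (c), take $K_n=X$ again and let $C\subseteq Y$ be closed and nonempty. By
the Baire category theorem some $Y_n$ contains a nonempty relatively open
subset $V$ of $C$. Proposition~\ref{structure}, applied to $\overline V$, gives
a set $D$ with nonempty interior in $\overline V$, and hence in $C$. The set
$D$ is scattered, because it admits a continuous finite-to-one map into the
scattered space $X^n$. So $C$ has an isolated point.
\end{proof}

Uniform continuity cannot be weakened to continuity in
Theorem~\ref{preservation}: by \cite[Proposition 5.4]{KM}, the space $C_p$ over
a convergent sequence maps continuously onto $C_p(Y)$ for every metrizable
compactum $Y$. Pseudocompactness cannot be omitted either.

\begin{proposition}\label{example}
A space $X$ which is not pseudocompact $u$-dominates every metrizable
compactum $Y$.
\end{proposition}

\begin{proof}
Choose $h\in C_p(X)$ and points $x_0,x_1,\dots$ with
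$|h(x_{n+1})|>|h(x_n)|+1$. Composing $h$ with continuous functions on $\R$, we
see that every real sequence has the form $(f(x_n))_{n\ge0}$ with
$f\in C_p(X)$.

Put $E_0=C(Y)$ and $E_n=2^{-n}B_Y$ for $n\ge1$. These sets are convex and norm
separable. Running along a polygonal line through a dense sequence, we obtain
$1$-Lipschitz maps $\gamma_n:\R\to E_n$ with norm dense ranges. Define
\[
\varphi(f)=\sum_{n=0}^\infty\gamma_n(f(x_n)),\qquad f\in C_p(X).
\]
For every $N$ we have
$\|\varphi(f)-\varphi(f')\|\le\sum_{n\le N}|f(x_n)-f'(x_n)|+2^{1-N}$, so
$\varphi$ is uniformly continuous. Given $g\in C(Y)$, choose inductively
$t_n\in\R$ such that $g-\sum_{i\le n}\gamma_i(t_i)\in E_{n+1}$. If
$f(x_n)=t_n$ for all $n$, then $\varphi(f)=g$.
\end{proof}

\begin{corollary}\label{dichotomy}
Let $\dim X=0$. All spaces $u$-dominated by $X$ are zero-dimensional if and
only if $X$ is pseudocompact.
\end{corollary}

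For instance, the discrete space $\N$ $u$-dominates the Hilbert cube. So in the
noncompact results of \cite{EV,ELV} on maps between $C_p$-spaces, the
boundedness assumptions on preimages cannot simply be deleted. The same example
shows that $u$-domination does not preserve scatteredness of metrizable spaces,
a point left open in \cite[Section 4]{ELV}.

\section{On spaces dominated by the unit interval}

We can now state the characterization announced in the introduction.

\begin{theorem}\label{main}
For a space $X$ the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $X$ is compact, metrizable and strongly countable-dimensional;
\item $X$ is compact and, for every $\eps>0$, there is an open continuous
linear surjection $T:C_p(\I)\to C_p(X)$ which is positive, satisfies $T1=1$,
and is $(1+\eps)$-good;
\item $X$ is $\ell$-dominated by $\I$;
\item $X$ is $u$-dominated by $\I$.
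\end{enumerate}
\end{theorem}

A positive operator with $T1=1$ satisfies $\|Tf\|\le\|f\|$. So (ii) implies the
relation $C_p(X)\prec C_p(\I)$ of \cite[Theorem 5.1]{GKM}.

The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are trivial, and
(iv)$\Rightarrow$(i) follows from Fact~\ref{usp} and
Theorem~\ref{preservation}(b). It remains to prove (i)$\Rightarrow$(ii). We use
no induction on $fd$-height. The operator will be a superposition in the style
of Kolmogorov and Ostrand \cite{Os}, in which the number of summands depends on
the point. The inner function is found by a category argument, as in Kahane's
proof \cite{Ka} of Kolmogorov's theorem.

Fix $X$ as in (i) and $\eps>0$. Choose an integer $m>10$ such that
\[
c:=\frac m{m-5}\le1+\eps,
\]
and note that $c<2$. Write $X$ as a union of closed sets
$\emptyset=X_0\subseteq X_1\subseteq\cdots$ with $\dim X_n\le n$. For $x\in X$,
let $n(x)$ be the least $n$ with $x\in X_n$. For $i\in\N$, choose a continuous
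function $u_i:X\to[0,1]$ whose zero set is $X_{i-1}$. Thus $u_i(x)\ne0$ if and
only if $i\le n(x)$.

Let $\Omega=\{1,\dots,m\}^\N$, with the uniform product probability measure
$\lambda$. Define
\[
e:X\times\Omega\to X\times[0,m]^\N,\qquad
e(x,\omega)=\bigl(x,(\omega_iu_i(x))_{i\in\N}\bigr).
\]
Let $Z$ be the range of $e$, which is a metrizable compactum, and let
$\pi:Z\to X$ be the projection. We write $Z_A=\pi^{-1}(A)$ for $A\subseteq X$
and $Z_x=\pi^{-1}(x)$. The point $e(x,\omega)$ depends only on $x$ and
$\omega_1,\dots,\omega_{n(x)}$, and it determines them. This has two
consequences:
\begin{enumerate}
\item[(Z1)] $|Z_x|=m^{n(x)}$. If $K\subseteq X_n\setminus X_{n-1}$ is compact,
then $e$ induces a homeomorphism of $K\times\{1,\dots,m\}^n$ onto $Z_K$.
\item[(Z2)] The formula
\[
Mh(x)=\frac1{|Z_x|}\sum_{z\in Z_x}h(z)
=\int_\Omega h(e(x,\omega))\,d\lambda(\omega)
\]
defines a positive linear operator $M:C(Z)\to C(X)$ such that $M(g\circ\pi)=g$
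for $g\in C(X)$.
\end{enumerate}
The continuity of $Mh$ is clear from the integral formula.

\begin{definition}
A function $h\in C(Z)$ is \emph{in general position} if
\[
|h(Z_A)\setminus\Q|\ge\Bigl(1-\frac1m\Bigr)|Z_A|
\quad\text{for every finite }A\subseteq X.
\]
\end{definition}

\begin{lemma}\label{generic}
The set of functions in general position contains a dense $G_\delta$ subset of
$C(Z)$.
\end{lemma}

\begin{proof}
Each space $X_n\setminus X_{n-1}$ is locally compact and second countable. Let
$\mathcal K_n$ be a countable family of its nonempty compact subsets which
contains a neighborhood base at each of its points. Fix pairwise disjoint sets
$K_j\in\mathcal K_{n_j}$, $j=1,\dots,l$, and a finite set $R\subseteq\Q$. Put
\[
N=\sum_{j=1}^lm^{n_j},\qquad d=\sum_{j=1}^ln_j.
\]
Since $n\le m^{n-1}$ for $n\in\N$, we have $d\le N/m$.

By (Z1), the restriction of $h\in C(Z)$ to $Z_{K_j}$ can be identified with a
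continuous map $h_j:K_j\to\R^{m^{n_j}}$. Let $L\subseteq\R^N$ be the set of
vectors whose coordinates take fewer than $N-d$ distinct values outside $R$.
Such a vector is obtained by giving some coordinates values from $R$, and
dividing the others into at most $N-d-1$ groups of equal coordinates. Hence $L$
is a finite union of affine subspaces of dimension at most $N-d-1$. In
particular $L$ is closed, and so the set
\[
H=\{h\in C(Z):\ (h_1(K_1)\times\dots\times h_l(K_l))\cap L=\emptyset\}
\]
is open.

To see that $H$ is dense, take $h\in C(Z)$. As $\dim K_j\le n_j$,
Fact~\ref{affine} gives maps $h_j'$, arbitrarily close to $h_j$, such that
$\prod_jh_j'(K_j)$ lies in a finite union $P$ of affine subspaces of $\R^N$ of
dimension at most $d$. The algebraic difference $L-P$ is a finite union of
affine subspaces of dimension at most $N-1$. So there are arbitrarily small
vectors $v=(v_1,\dots,v_l)\in\prod_j\R^{m^{n_j}}$ with $(P+v)\cap L=\emptyset$.
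The maps $h_j'+v_j$ define a continuous function, close to $h$, on the union of
the disjoint compact sets $Z_{K_j}$. By the Tietze theorem it extends to an
element of $H$ close to $h$.

There are countably many choices of $K_1,\dots,K_l$ and $R$. Suppose that $h$
belongs to all the corresponding sets $H$, and let $A$ consist of distinct
points $x_1,\dots,x_l$. Choose disjoint sets $K_j\in\mathcal K_{n(x_j)}$ with
$x_j\in K_j$, and let $R=h(Z_A)\cap\Q$. Then $N=|Z_A|$ and
$|h(Z_A)\setminus\Q|\ge N-d\ge(1-1/m)N$.
\end{proof}

\begin{lemma}\label{approx}
For $g\in B_X$, let $G_g$ be the set of all $\psi\in C(Z)$ such that
$\|M(f\circ\psi)-g\|<4/m$ for some continuous $f:\R\to[-1,1]$. Then $G_g$ is
open and dense in $C(Z)$.
\end{lemma}

\begin{proof}
The set is open because each $f$ is uniformly continuous on bounded sets. Let
$h$ be in general position and let $\delta>0$ be rational. By
Lemma~\ref{generic}, it is enough to find $\psi\in G_g$ with
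$\|\psi-h\|\le2\delta$.

For each $x\in X$, at most $|Z_x|/m$ points of $Z_x$ are sent by $h$ into
$\delta\Z\subseteq\Q$. For $0<\tau<\delta/4$, put
\[
b_\tau(t)=\max\bigl\{0,\min\{1,\,2-\dist(t,\delta\Z)/\tau\}\bigr\},
\qquad t\in\R.
\]
As $\tau$ decreases to $0$, these functions decrease pointwise to the indicator
of $\delta\Z$. Hence the open sets $\{x:M(b_\tau\circ h)(x)<2/m\}$ increase and
cover $X$. By compactness we can fix $\tau$ with
\begin{equation}\label{small}
\|M(b_\tau\circ h)\|<2/m.
\end{equation}

Let $\theta:\R\to\R$ be the continuous function which equals $j\delta$ on
$[j\delta+\tau,(j+1)\delta-\tau]$ for each $j\in\Z$, and is affine between
these intervals. Then $|\theta(t)-t|\le\delta$ for all $t$, so the function
\[
\psi=\theta\circ h+\frac\delta4\,(g\circ\pi)
\]
satisfies $\|\psi-h\|\le2\delta$. Choose a continuous $f:\R\to[-1,1]$ with
$f(j\delta+\delta t/4)=t$ for all $j\in\Z$ and $t\in[-1,1]$. If
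$\dist(h(z),\delta\Z)\ge\tau$, then $f(\psi(z))=g(\pi(z))$. Otherwise
$b_\tau(h(z))=1$. Therefore
\[
|f\circ\psi-g\circ\pi|\le2\,b_\tau\circ h\quad\text{on }Z.
\]
Applying $M$ and using \eqref{small}, we get $\|M(f\circ\psi)-g\|<4/m$.
\end{proof}

By the Baire category theorem we can fix $\psi\in C(Z)$ which is in general
position and belongs to $G_g$ for all $g$ in a countable norm dense subset of
$B_X$. Let $J$ be a nondegenerate compact interval containing $\psi(Z)$. As $J$
is homeomorphic to $\I$, we may work with $J$ in place of $\I$. Define
$T:C(J)\to C(X)$ by $Tf=M(f\circ\psi)$, that is,
\begin{equation}\label{operator}
Tf(x)=\frac1{m^{n(x)}}\sum_{z\in Z_x}f(\psi(z)).
\end{equation}
This operator is linear and positive, and $T1=1$. It is continuous in the
pointwise topologies because each sum in \eqref{operator} is finite.

\begin{lemma}\label{good}
The operator $T$ is $c$-good. In particular, it is surjective.
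\end{lemma}

\begin{proof}
By the choice of $\psi$ and by homogeneity, for every $g\in C(X)$ there is
$f\in C(J)$ with $\|f\|\le\|g\|$ and $\|g-Tf\|\le\frac5m\|g\|$. Applying this
to the successive remainders, we find $f_0,f_1,\dots$ with
\[
\|f_k\|\le(5/m)^k\|g\|,\qquad \|g-T(f_0+\dots+f_k)\|\le(5/m)^{k+1}\|g\|.
\]
Then $f=\sum_kf_k$ satisfies $Tf=g$ and $\|f\|\le c\|g\|$.
\end{proof}

We turn to openness. Following Levin \cite{Le}, we reduce it to lifting
functions that vanish on a finite set. That set is supplied by the next lemma.
The minimization in its proof is the device known from Hrushovski's
predimension constructions \cite{Hr}.

\begin{lemma}\label{closure}
For every finite $F\subseteq J$ there is a finite $A\subseteq X$ such that, for
each $x\in X\setminus A$, at most half of the points of $Z_x$ are sent by
$\psi$ into $F\cup\psi(Z_A)$.
\end{lemma}

\begin{proof}
For finite $A\subseteq X$, put
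\[
\rho(A)=2\,|F\cup\psi(Z_A)|-|Z_A|.
\]
Since $\psi$ is in general position, $\rho(A)$ is a nonnegative integer. Choose
$A$ for which it is smallest, and let $F'=F\cup\psi(Z_A)$. For $x\notin A$ we
have
\[
0\le\rho(A\cup\{x\})-\rho(A)=2\,|\psi(Z_x)\setminus F'|-|Z_x|.
\]
So at least half of the points of $Z_x$ are sent outside $F'$.
\end{proof}

\begin{lemma}\label{lifting}
For every finite $F\subseteq J$ there is a finite $A\subseteq X$ such that
$C(X,A)\subseteq T(C(J,F))$.
\end{lemma}

\begin{proof}
Take $A$ from Lemma~\ref{closure}, and put $F'=F\cup\psi(Z_A)$ and
$E=T(C(J,F'))$. It suffices to show that $C(X,A)\subseteq E$. The subspace
$T^{-1}(E)$ contains the closed subspace $C(J,F')$ of finite codimension, so it
is norm closed. By the open mapping theorem, $E$ is norm closed as well. In
view of the Hahn--Banach theorem, it is enough to prove that every signed Radon
measure $\mu$ on $X$ annihilating $E$ is concentrated on $A$.

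Let $\nu$ be the restriction of such a measure $\mu$ to $X\setminus A$. All
functions in $E$ vanish on $A$, by \eqref{operator}, so $\nu$ also annihilates
$E$. Choose continuous functions $w_k:J\to[0,1]$ which equal $1$ on $F'$ and
converge pointwise to the indicator of $F'$. By the choice of $A$,
\begin{equation}\label{half}
\lim_{k\to\infty}Tw_k(x)\le\tfrac12\qquad\text{for }x\in X\setminus A.
\end{equation}
Let $g\in B_X$. By Lemma~\ref{good}, $g=Tf$ with $\|f\|\le c$. Since
$f-w_kf\in C(J,F')$ and $T$ is positive,
\[
\Bigl|\int g\,d\nu\Bigr|=\Bigl|\int T(w_kf)\,d\nu\Bigr|
\le c\int Tw_k\,d|\nu|.
\]
By \eqref{half} and dominated convergence,
$|\int g\,d\nu|\le\frac c2\|\nu\|$. Taking the supremum over $g\in B_X$, we
obtain $\|\nu\|\le\frac c2\|\nu\|$. As $c<2$, this gives $\nu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It only remains to check that $T:C_p(J)\to C_p(X)$ is open. Consider a basic
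neighborhood of zero,
\[
V=\{f\in C_p(J):|f|<\delta\text{ on }F\},
\]
where $F$ is finite, and take $A$ from Lemma~\ref{lifting}. Let $g\in C_p(X)$
satisfy $|g|<\delta/c$ on $A$. We can write $g=g_1+g_2$ with
$\|g_1\|<\delta/c$ and $g_2\in C(X,A)$. By Lemmas~\ref{good} and~\ref{lifting},
$g_1=Tf_1$ and $g_2=Tf_2$, where $\|f_1\|<\delta$ and $f_2\in C(J,F)$. Then
$f_1+f_2\in V$ and $T(f_1+f_2)=g$. Hence $T(V)$ is a neighborhood of zero, and
$T$ is open by linearity.
\end{proof}

\begin{remark}
One cannot take $\eps=0$ in Theorem~\ref{main}(ii) when $\dim X\ge2$. Indeed,
suppose that $T$ is as in (ii) and is $1$-good. Then $Tf(x)=\int f\,d\mu_x$,
where each $\mu_x$ is a finitely supported probability measure. For $x\ne x'$
there is $f\in B_\I$ with $Tf(x)=1$ and $Tf(x')=-1$, so $\mu_x$ and $\mu_{x'}$
have disjoint supports. The map $x\mapsto\supp\mu_x$ is lower semicontinuous.
Hence each set $\{x:|\supp\mu_x|=k\}$ is $\sigma$-compact, and on this set
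$x\mapsto\min\supp\mu_x$ is a continuous injection into $\I$. By
Fact~\ref{dimfacts}(b), $\dim X\le1$.
\end{remark}

Finally, we determine which compact spaces can take the place of the interval
in our construction. For linear maps, Kawamura and Leiderman \cite{KL} showed
that the pseudo-arc cannot.

\begin{corollary}
For a compact space $W$ the following conditions are equivalent:
\begin{enumerate}[(a)]
\item $W$ contains an arc;
\item for every strongly countable-dimensional metrizable compactum $X$ there
is an open continuous linear map of $C_p(W)$ onto $C_p(X)$;
\item $\I$ is $u$-dominated by $W$.
\end{enumerate}
\end{corollary}

\begin{proof}
Restriction to an arc in $W$ is an open continuous linear surjection of
function spaces, so (a) implies (b) by Theorem~\ref{main}. Clearly (b) implies
(c). Assume (c), and apply Proposition~\ref{structure} with $Y=\I$ and $K_n=W$.
By the Baire category theorem some $Y_n$ contains a nondegenerate closed
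interval. Hence a smaller nondegenerate closed interval admits a continuous
finite-to-one map into $W^n$. Some coordinate of this map is a nonconstant path
in $W$. Its range is a nondegenerate Peano continuum, and so contains an arc.
\end{proof}

\end{document}
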